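\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dmul}{d_{\mathrm{mul}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Estimate}{\textnormal{\texttt{Estimate}}}
\newcommand{\Cluster}{\textnormal{\texttt{Cluster}}}
\newcommand{\Weights}{\textnormal{\texttt{ChainWeights}}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\KL}{KL}

\title{Learning Multinomial Logits in $O(n\log n)$ time:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

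\begin{abstract}
In a Multinomial Logit (MNL) model, each of $n$ items has a hidden positive weight, and querying a set of items (a \emph{slate}) returns one of them with probability proportional to its weight. Chierichetti et al.\ (2026) proved that the choice distributions of all slates can be learned with $O(\frac{n\log n}{\eps^3})$ adaptive queries in multiplicative error, and with $O(\frac{n\log n}{\eps^2})$ in total variation distance. They use two algorithms, both built on an earlier noisy sorting algorithm.

We give a short, self-contained proof of both bounds. A single algorithm learns every slate to Hellinger distance $\eps$ with $O(\frac{n\log n}{\eps^2})$ queries, and the two results follow by choosing $\eps$. It clusters the items by ordinary binary search and multiplies ratio estimates along one path, on which the error contracts. We also give a direct proof of the matching lower bounds.

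The algorithm needs only pairwise queries, and its running time has the same order as its query bound.
\end{abstract}

\section{Introduction}

A Multinomial Logit model (MNL) explains choices by attaching a weight to every alternative. Whichever alternatives are on offer, each is picked in proportion to its weight. To predict the outcome of \emph{every} offer, it is not enough to learn the distribution over the whole universe, since items that are negligible there compete with each other in smaller offers. Chierichetti, Giacchini, Kumar, Lattanzi, Panconesi, Tani, and Tomkins~\cite{cgk26} showed that $O(n\log n)$ adaptive queries nevertheless suffice. This paper gives a simpler proof of their theorem.

\paragraph{MNL and MNL Learning.}
Let $n\ge2$. An MNL $M$ on $[n]$ is given by weights $w_1,\dots,w_n>0$. Querying a non-empty \emph{slate} $S\subseteq[n]$ returns an independent sample from the distribution $M_S(i)=w_i/\sum_{j\in S}w_j$ on $S$. A learner must output the logarithms of the weights of an MNL $\hat M$ that is close to $M$. We measure closeness by
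\[
d_p(M,\hat M)=\max_S\norm{M_S-\hat M_S}_p\quad(p=1,\infty),
\qquad
\dH(M,\hat M)=\max_S\Big\lVert\sqrt{M_S}-\sqrt{\hat M_S}\Big\rVert_2,
\]
where square roots are taken entrywise. The last quantity is the Hellinger distance on the worst slate. As in~\cite{cgk26}, we write $\dmul(M,\hat M)\le\eps$ if every slate $S$ has an exceptional subset, of mass at most $\eps$ under both $M_S$ and $\hat M_S$, outside which $\hat M_S(i)\in(1\pm\eps)M_S(i)$.

\paragraph{Main Results.}
We reprove the main theorem of~\cite{cgk26}, with its optimal dependence on $\eps$ and its running time.

\begin{theorem}[Informal]
Learning an MNL with high probability takes $\Theta(\frac{n\log n}{\eps^3})$ adaptive queries for $\dmul$-error $\eps$, and $\Theta(\frac{n\log n}{\eps^2})$ for $d_1$-error $\eps$.
\end{theorem}

Both upper bounds come from one guarantee for $\dH$, which we have not seen stated before. We do not treat the non-adaptive results of~\cite{cgk26}.

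\paragraph{Technical Challenges.}
The items must first be arranged by weight, and making every comparison of a sorting algorithm reliable would cost $n\log^2n$ queries. Estimated weight ratios must then be multiplied together. Their errors accumulate, and large ratios are expensive to estimate. The proof in~\cite{cgk26} solves the first problem with the ranking algorithm of Falahatgar et al.~\cite{fjopr18}. For the second, it builds an \emph{estimation-forest} of adaptively chosen shape, in which any two items are either a few hops apart or negligible relative to one another. A different forest and a one-sided estimator handle $d_1$.

\paragraph{Overview of Methods.}
From~\cite{cgk26} we keep the clusters of similar items, whose centers have geometrically growing weights. We also keep the path through the centers used in their $d_1$ algorithm, and their sampling budget $Z_t$. Two observations replace the rest.

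First, a comparison between an item and a center $s$ positions away goes wrong with probability exponentially small in $s$. These probabilities are summable, so binary search with \emph{one} query per step is exactly right with constant probability. We check its answer and retry if needed.

Second, we work with square roots of weights. The square root of a weight ratio that is at most a constant can be estimated to a small \emph{additive} error, however tiny the ratio is. No ratio has to be declared infinite, and the path is never cut. Moving up one center shrinks the earlier errors by a constant factor, so they do not accumulate.

\paragraph{Organization.}
Section~\ref{sec:related} discusses earlier work, Section~\ref{sec:prelim} gives two standard facts, and Section~\ref{sec:overview} states the results. Section~\ref{sec:primitive} describes our only estimator, and Section~\ref{sec:algorithm} analyzes the algorithm. The lower bounds are in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} concludes.

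\section{Related Work}\label{sec:related}

The closest work is~\cite{cgk26}, which introduced the problem and surveys the literature on fitting MNLs. Here we record the other ideas we draw on.

\paragraph{MNL Ranking and Noisy Search.}
Feige et al.~\cite{frpu94} search under noise with a backtracking walk on a search tree. Falahatgar et al.~\cite{fjopr18} rank approximately with $O(\frac{n\log n}{\eps^2})$ comparisons in a class of models that includes MNLs. Ren, Liu, and Shroff~\cite{rls19} rank by repeated insertion attempts that may fail but rarely misplace an item, and our retry loop follows this pattern. Maystre and Grossglauser~\cite{mg17} analyze Quicksort without repeated comparisons when the MNL weights are random, using the exponential decay of errors with distance. We use the same decay, but our algorithm creates the required spacing itself, so the weights can be arbitrary.

\paragraph{Distribution Learning with Conditional Samples.}
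Slate queries are the conditional samples of~\cite{cfgm13,crs15}. Kleinberg et al.~\cite{kstv26} study learning from restricted families of such queries, including pairs. Their target is the distribution on the full slate only.

\paragraph{Lower Bounds.}
The adaptive lower bounds of~\cite{cgk26} reduce from a bandit problem~\cite{ktas12} through a limit of MNLs. Like them, we hide many coins at different scales, using coins of bias $\Theta(\eps)$ for $\dmul$. We then apply the usual change-of-measure argument~\cite{kcg16} directly, averaging over a hypercube in the manner of Assouad~\cite{a83}.

\section{Technical Preliminaries}\label{sec:prelim}

We write $x_i=\sqrt{w_i}$, and $\norm{\cdot}$ is the Euclidean norm. The interval $[(1-\eps)y,(1+\eps)y]$ is denoted by $(1\pm\eps)y$. Running times refer to a RAM with words of $O(\log\frac{n}{\eps\delta})$ bits, where $\delta$ is the failure probability.

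Our only concentration inequality is essentially due to Okamoto~\cite{o59}. Appendix~\ref{app:tail} has the short proof.

\begin{lemma}\label{lem:tail}
Let $X$ be binomial with mean $\mu>0$, and let $\lambda>0$. Each of the events $\sqrt X>\sqrt\mu+\sqrt\lambda$ and $\sqrt X<\sqrt\mu-\sqrt\lambda$ has probability at most $e^{-\lambda}$.
\end{lemma}

The Hellinger distance controls both notions of error.

\begin{lemma}\label{lem:hellinger}
We have $d_1\le2\dH$. For $\eps\in(0,1)$, if $\dH(M,\hat M)\le\eps^{3/2}/4$, then $\dmul(M,\hat M)\le\eps$.
\end{lemma}
\begin{proof}
Fix a slate $S$, and let $P=M_S$, $Q=\hat M_S$, and $h=\norm{\sqrt P-\sqrt Q}$. By Cauchy--Schwarz, $\norm{P-Q}_1\le h\norm{\sqrt P+\sqrt Q}\le2h$.

Let $B=\{i\in S: Q(i)\notin(1\pm\eps)P(i)\}$ and $y_i=\max\{P(i),Q(i)\}$. For $i\in B$ we have $|P(i)-Q(i)|\ge\frac{\eps}{1+\eps}y_i\ge\frac\eps2y_i$. Dividing by $\sqrt{P(i)}+\sqrt{Q(i)}\le2\sqrt{y_i}$ gives $|\sqrt{P(i)}-\sqrt{Q(i)}|\ge\frac\eps4\sqrt{y_i}$. Hence $\sum_{i\in B}y_i\le16h^2/\eps^2\le\eps$, and $B$ is a valid exceptional set.
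\end{proof}

\section{Overview of Results and Techniques}\label{sec:overview}

\subsection{Learning MNLs Adaptively}

The algorithm has two phases. The first finds the following structure, a version of the cluster graph of~\cite{cgk26} without edge labels.

\begin{definition}[Separated Clustering]\label{def:clustering}
A \emph{separated clustering} is a partition $(C_1,\dots,C_T)$ of $[n]$, with centers $c_t\in C_t$, such that
\[
x_{c_t}/x_{c_{t+1}}\le\tfrac12\quad\text{for } t<T,
\qquad\text{and}\qquad
x_i/x_{c_t}\in[\tfrac14,4]\quad\text{for } i\in C_t.
\]
\end{definition}

The second phase compares each item with its center, and each center with the next one. Together they give the following.

\begin{theorem}\label{thm:hellinger}
For all $\eps,\delta\in(0,1)$, there is an adaptive algorithm that outputs an MNL $\hat M$ with $\dH(M,\hat M)\le\eps$ with probability at least $1-\delta$. It queries only pairs, and its number of queries and running time are always
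\[
O\Big(\Big(\frac n{\eps^2}+\log\frac1\delta\Big)\log\frac n\delta\Big).
\]
\end{theorem}

Running it with accuracy $\eps^{3/2}/4$ or $\eps/2$ and applying Lemma~\ref{lem:hellinger} gives the two adaptive upper bounds of~\cite{cgk26}.

\begin{corollary}\label{cor:main}
Let $\eps\in(0,1)$ and $\delta=n^{-c}$ for a constant $c>0$. Using only pairs, and with probability at least $1-\delta$, an MNL can be learned to $\dmul$-error $\eps$ with $O(\frac{n\log n}{\eps^3})$ queries and time, and to $d_1$-error $\eps$ with $O(\frac{n\log n}{\eps^2})$ queries and time.
\end{corollary}

The same substitution recovers their bounds for general $\delta$.

\subsection{Lower Bounds}

Both adaptive lower bounds of~\cite{cgk26} follow from one family of MNLs with geometrically growing weights. Since $d_\infty\le d_1\le2\dH$, the first bound applies to $d_1$ and $\dH$ too.

\begin{theorem}\label{thm:lower}
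Let $\eps\in(0,\frac1{32})$ and $\delta\in(0,\frac18)$. Consider a randomized adaptive algorithm that queries arbitrary slates and, for every MNL, has error at most $\eps$ with probability at least $1-\delta$. In the worst case it makes $\Omega(\frac n{\eps^2}\log\frac n\delta)$ queries if the error is $d_\infty$, and $\Omega(\frac n{\eps^3}\log\frac n\delta)$ queries if the error is $\dmul$.
\end{theorem}

\section{Algorithmic Primitives}\label{sec:primitive}

Fix the parameters
\[
\ell=\lceil\ln(2/\delta)\rceil,\qquad N=32(n+\ell),\qquad L=\lceil\ln(24N/\delta)\rceil=O(\log(n/\delta)).
\]
We need one subroutine, which estimates $x_i/x_j$.

\begin{algorithm}[H]
\caption{$\Estimate(i,j,z)$, for an integer $z\ge1$}
\begin{algorithmic}[1]
\State Query $\{i,j\}$ exactly $m=3600Lz$ times. Let $X$ and $Y$ count the wins of $i$ and $j$.
\State \textbf{return} $\hat a=\sqrt{(X+1)/(Y+1)}$
\end{algorithmic}
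\end{algorithm}

\begin{lemma}[$\Estimate$ Guarantees]\label{lem:estimate}
Let $a=x_i/x_j$. With probability at least $1-4e^{-L}$, both of the following hold, in which case we say that the call is \emph{accurate}.
\begin{enumerate}[nosep]
\item If $\hat a<\frac13$ then $a<\frac12$. If $\hat a>3$ then $a>2$. Otherwise $a\in[\frac14,4]$.
\item If $a\le4$ then $|\hat a-a|\le1/\sqrt z$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tail}, with probability at least $1-4e^{-L}$, both $\sqrt X$ and $\sqrt Y$ are within $\sqrt L$ of the square roots of the means of $X$ and $Y$. Then $\sqrt{X+1}$ and $\sqrt{Y+1}$ are within $2\sqrt L$ of these values, whose ratio is $a$. Therefore
\[
|\hat a-a|\sqrt{Y+1}=\big|\sqrt{X+1}-a\sqrt{Y+1}\big|\le2\sqrt L\,(1+a).
\]
Also $(1+\hat a)\sqrt{Y+1}=\sqrt{X+1}+\sqrt{Y+1}\ge\sqrt m$. For the increasing function $\phi(y)=y/(1+y)$, we get
\[
|\phi(\hat a)-\phi(a)|=\frac{|\hat a-a|}{(1+\hat a)(1+a)}\le2\sqrt{\frac Lm}=\frac1{30\sqrt z}.
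\]
The values of $\phi$ at $\frac14,\frac13,\frac12,2,3,4$ are $\frac15,\frac14,\frac13,\frac23,\frac34,\frac45$. They are more than $\frac1{30}$ apart, which proves the first claim. If $a\le4$, then $\phi(\hat a)\le\frac45+\frac1{30}=\phi(5)$. So $(1+\hat a)(1+a)\le30$, which proves the second.
\end{proof}

\section{The Adaptive Algorithm}\label{sec:algorithm}

\subsection{Constructing a Separated Clustering}

We keep the centers found so far as a list stored in an AVL tree~\cite{avl62}. A walk down the tree takes $O(\log n)$ steps and ends in a \emph{gap} of the list, either between consecutive centers or at one end. Inserting into a given gap takes $O(\log n)$ time, preserves the order, and makes no queries.

\begin{algorithm}[H]
\caption{$\Cluster$}
\begin{algorithmic}[1]
\For{at most $N$ rounds, while some item $i$ is unplaced}
  \State Walk down from the root. At center $c$, query $\{i,c\}$ once, and go right if $i$ wins, else left.
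  \State Let $c^-$ and $c^+$ be the centers to the left and to the right of the gap reached.
  \State $\hat a^-\gets\Estimate(i,c^-,1)$, or $\infty$ if there is no $c^-$
  \State $\hat a^+\gets\Estimate(i,c^+,1)$, or $0$ if there is no $c^+$
  \If{$\hat a^-$ or $\hat a^+$ lies in $[\frac13,3]$}
    \State Place $i$ in the cluster of a center whose estimate lies in $[\frac13,3]$.
  \ElsIf{$\hat a^->3$ and $\hat a^+<\frac13$}
    \State Place $i$ in the gap as the center of a new cluster.
  \EndIf
\EndFor
\State \textbf{return} the clusters from left to right if all items are placed, and failure otherwise
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cluster}
With probability at least $1-\delta/2$, either $\Cluster$ returns a separated clustering or one of its calls to $\Estimate$ is inaccurate.
\end{lemma}
\begin{proof}
While all calls are accurate, the placed items satisfy the inequalities of Definition~\ref{def:clustering}, by the first part of Lemma~\ref{lem:estimate}. It remains to show that all items get placed.

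Consider a round in which all earlier calls were accurate. The \emph{correct} gap for $i$ is the one with $w_{c^-}\le w_i<w_{c^+}$, ignoring a missing neighbor. In that gap, accurate calls give $\hat a^-\ge\frac13$ and $\hat a^+\le3$, so $i$ is placed.

Number the centers on each side of the correct gap $s=0,1,2,\dots$, moving away from it. The weights of consecutive centers differ by a factor of at least $4$, so the weights of $i$ and of a center numbered $s$ differ by a factor of at least $4^s$. Their comparison therefore sends the walk toward the correct gap with probability at least $1/(1+4^{-s})\ge\exp(-4^{-s})$. The path to that gap visits each center at most once, so the walk follows it with probability at least
\[
\exp\Big(-2\sum_{s\ge0}4^{-s}\Big)=e^{-8/3}>\frac1{16}.
\]

Call each of the $N$ rounds \emph{lucky} if its walk reaches the correct gap, or if before it all items were placed or some call was inaccurate. Given any history, the next round is lucky with probability at least $\frac1{16}$. So the number of lucky rounds stochastically dominates $\Bin(N,\frac1{16})$, whose mean is $2(n+\ell)\ge(\sqrt n+\sqrt\ell)^2$. By Lemma~\ref{lem:tail}, at least $n$ rounds are lucky with probability at least $1-e^{-\ell}\ge1-\delta/2$. If all calls are accurate, each lucky round places an item until none remain.
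\end{proof}

\subsection{Learning the MNL from the Clustering}

The ratio between two consecutive centers affects every item below them, but an item matters less the further down it lies. The budget $Z_t$, taken from~\cite{cgk26}, counts these items with a geometric discount.

\begin{algorithm}[H]
\caption{$\Weights$, given clusters $C_1,\dots,C_T$ and centers $c_1,\dots,c_T$}
\begin{algorithmic}[1]
\State $k\gets\lceil(400/\eps)^2\rceil$, \quad $Z_0\gets0$, \quad $Z_t\gets|C_t|+\lceil Z_{t-1}/4\rceil$ for $t=1,\dots,T$
\State $\hat x_{c_T}\gets1$
\For{$t=T-1,\dots,1$}
  \State $\hat a_t\gets\Estimate(c_t,c_{t+1},kZ_t)$, \quad $\hat x_{c_t}\gets\hat a_t\,\hat x_{c_{t+1}}$
\EndFor
\For{each $t$ and each $i\in C_t\setminus\{c_t\}$}
  \State $\hat b_i\gets\Estimate(i,c_t,k)$, \quad $\hat x_i\gets\hat b_i\,\hat x_{c_t}$
\EndFor
\State \textbf{return} the MNL $\hat M$ with weights $\hat w_i=\hat x_i^2$
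\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:weights}
If $\Weights$ receives a separated clustering and all its calls are accurate, then $\dH(M,\hat M)\le\eps/2$.
\end{lemma}
\begin{proof}
Let $\sigma=1/\sqrt k\le\eps/400$, let $a_t=x_{c_t}/x_{c_{t+1}}\le\frac12$, and let $b_i=x_i/x_{c_t}\in[\frac14,4]$ for $i\in C_t$. Set $\hat b_i=1$ when $i$ is a center. The second part of Lemma~\ref{lem:estimate} gives
\[
|\hat a_t-a_t|\le\sigma/\sqrt{Z_t},\qquad \hat a_t\le\tfrac34,\qquad
|\hat b_i-b_i|\le\sigma\le4\sigma b_i,\qquad \hat b_i\le5.
\]

We first bound the error along the path. Define vectors $u_t$ and $\hat u_t$, indexed by the items of $C_1\cup\dots\cup C_t$, by
\[
u_t(i)=x_{c_j}/x_{c_t},\qquad \hat u_t(i)=\hat x_{c_j}/\hat x_{c_t}\qquad\text{for } i\in C_j,\ j\le t.
\]
Thus $u_1=\hat u_1$ is the all-ones vector. We obtain $u_{t+1}$ by appending $|C_{t+1}|$ ones to $a_tu_t$, and $\hat u_{t+1}$ by appending the same ones to $\hat a_t\hat u_t$. Since $a_t^2\le\frac14$, induction gives $\norm{u_t}^2\le Z_t$. Hence
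\[
\norm{\hat u_{t+1}-u_{t+1}}
\le\hat a_t\norm{\hat u_t-u_t}+|\hat a_t-a_t|\,\norm{u_t}
\le\tfrac34\norm{\hat u_t-u_t}+\sigma,
\]
and so $\norm{\hat u_t-u_t}\le4\sigma$ for every $t$.

Now fix a slate $S$, and let $t$ be the largest index with $S\cap C_t\ne\varnothing$. For $i\in S$, put
\[
v(i)=x_i/x_{c_t}=b_iu_t(i),\qquad \hat v(i)=\hat x_i/\hat x_{c_t}=\hat b_i\hat u_t(i).
\]
Since $S$ meets $C_t$, we have $\norm v\ge\frac14$. The identity $\hat v(i)-v(i)=\hat b_i\big(\hat u_t(i)-u_t(i)\big)+(\hat b_i-b_i)u_t(i)$ gives
\[
\norm{\hat v-v}\le5\cdot4\sigma+4\sigma\norm v\le84\sigma\norm v.
\]
Finally, $\sqrt{M_S}=v/\norm v$ and $\sqrt{\hat M_S}=\hat v/\norm{\hat v}$. Each of these is within $\norm{\hat v-v}/\norm v$ of $\hat v/\norm v$, so their distance is at most $168\sigma\le\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hellinger}]
Run $\Cluster$ and then $\Weights$. If $\Cluster$ fails, output equal weights instead. There are at most $2N+n\le3N$ calls to $\Estimate$, each using fresh samples, so all are accurate except with probability $12Ne^{-L}\le\delta/2$. By Lemmas~\ref{lem:cluster} and~\ref{lem:weights}, $\dH(M,\hat M)\le\eps/2$ with probability at least $1-\delta$.

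$\Cluster$ makes $O(N(\log n+L))=O(NL)$ queries. Summing $Z_t\le2|C_t|+Z_{t-1}/4$ over $t$ gives $\sum_tZ_t\le3n$, so $\Weights$ makes $O(nkL)$ queries. The total is as claimed.

For the running time, note that the tests in $\Cluster$ can be done on the integer counts $X$ and $Y$. Each output $\ln\hat w_i$ is a sum of fewer than $n$ terms $\ln\frac{X+1}{Y+1}$, one per call, and these sums take one addition per item. Compute each term to within $\eps/(4n)$, by scaling by a power of two and summing a power series. This takes $O(n\log\frac n{\eps\delta})=O(nkL)$ time in all. The rounding moves each $\ln\hat w_i$ by at most $\eps/4$, so it multiplies each $\sqrt{\hat M_S(i)}$ by a factor in $[e^{-\eps/4},e^{\eps/4}]$. This adds at most $e^{\eps/4}-1\le\eps/2$ to $\dH$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Fix $\rho\in(0,\frac14]$ and $\gamma\in(0,1]$. For $\theta\in\{0,1\}^{n-1}$, let $M^\theta$ be the MNL with
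\[
w_i/w_{i+1}=\rho(1+\gamma)^{\theta_i}\le2\rho\le\tfrac12 .
\]
Write $\theta^i$ for $\theta$ with bit $i$ flipped. We use two textbook properties of the Kullback--Leibler divergence~\cite{ct06}. The chain rule says that the divergence between the laws of two sequences is the expected sum of the conditional divergences of their steps. The data processing inequality implies that $\KL(P\,\|\,P')\ge P(E)\ln\frac1{P'(E)}-\ln2$ for every event $E$.

\begin{lemma}\label{lem:identify}
Let $\delta\in(0,\frac18)$. Suppose an algorithm makes at most $m$ queries to $M^\theta$ and, for every $\theta$, outputs $\hat\theta=\theta$ with probability at least $1-\delta$. Then $m\ge\frac{n-1}{16\rho\gamma^2}\ln\frac{n-1}\delta$.
\end{lemma}
\begin{proof}
We first bound the information in one query $S$. Let $t=\max S$. Flipping bit $i$ rescales $w_1,\dots,w_i$ by $(1+\gamma)^{\pm1}$, which leaves $M^\theta_S$ unchanged if $i\ge t$. For $i<t$, let $q$ and $q'$ be the masses of $S\cap[i]$ under $P=M_S^\theta$ and $P'=M_S^{\theta^i}$. The larger of $q,q'$ is at most $1+\gamma$ times the smaller, so $|q-q'|\le\gamma q$. The function $\ln(P/P')$ is constant on $S\cap[i]$ and on $S\setminus[i]$, with values that differ by $\ln(1+\gamma)$. Thus
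\[
\KL(P\,\|\,P')\le\KL(P\,\|\,P')+\KL(P'\,\|\,P)=|q-q'|\ln(1+\gamma)\le\gamma^2q.
\]
Since $q\le2w_i/w_t\le4\rho\,2^{-(t-1-i)}$, we get $\sum_i\KL(M_S^\theta\,\|\,M_S^{\theta^i})\le8\rho\gamma^2$.

Let $\mathbb P_\theta$ be the law of the algorithm's random bits, queries, and answers on $M^\theta$. The chain rule, followed by data processing with the event $\hat\theta=\theta$, gives
\[
8\rho\gamma^2m\ \ge\ \sum_{i=1}^{n-1}\KL(\mathbb P_\theta\,\|\,\mathbb P_{\theta^i})
\ \ge\ \sum_{i=1}^{n-1}\Big((1-\delta)\ln\frac1{\mathbb P_{\theta^i}[\hat\theta=\theta]}-\ln2\Big).
\]
Now choose $(\theta,i)$ uniformly. The average of $\mathbb P_{\theta^i}[\hat\theta=\theta]$ equals that of $\mathbb P_\theta[\hat\theta=\theta^i]$. This is at most $\delta/(n-1)$, because the $\theta^i$ are distinct wrong answers. By Jensen's inequality and $\delta<\frac18$,
\[
\frac{8\rho\gamma^2m}{n-1}\ge(1-\delta)\ln\frac{n-1}\delta-\ln2\ge\frac12\ln\frac{n-1}\delta.\qedhere
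\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
On the slate $\{i,i+1\}$, item $i$ wins with probability $p_{\theta_i}$, where
\[
p_0=\frac\rho{1+\rho},\qquad p_1=p_0\Big(1+\frac\gamma{1+\rho+\rho\gamma}\Big)\ge p_0\Big(1+\frac{2\gamma}3\Big).
\]
For $d_\infty$, take $\rho=\frac14$ and $\gamma=32\eps$. Then $p_1-p_0\ge\frac{64}{15}\eps>2\eps$.

For $\dmul$, take $\rho=2\eps$ and $\gamma=4\eps$. Then $p_1>p_0>\eps$, so $i$ cannot be exceptional in this slate. Moreover, $(1-\eps)p_1\ge(1-\eps)(1+\frac83\eps)p_0>(1+\eps)p_0$.

In both cases, an output with error at most $\eps$ determines every bit $\theta_i$, and Lemma~\ref{lem:identify} gives the bound.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusion}

Both optimal adaptive bounds for MNL learning follow from a single Hellinger guarantee, proved by binary search and a contracting recursion. Our algorithm may query one pair of centers $\Theta(\frac{n\log n}{\eps^2})$ times. It therefore does not answer the question of~\cite{cgk26} whether $O(n\log n)$ queries suffice when each pair is queried only polylogarithmically often. It would also be interesting to know whether $O(\frac{n^2\log n}{\eps^2})$ non-adaptive queries achieve Hellinger error $\eps$. This would close the gaps they leave in the non-adaptive $d_1$ bound.

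\section*{AI Usage Disclosure}
This paper was written by an AI model. Its proofs have not been refereed or formally verified.

\appendix
\section{Missing Proof for Section~\ref{sec:prelim}}\label{app:tail}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $\sqrt y=\sqrt\mu+\sqrt\lambda$ for the first event and $\sqrt y=\sqrt\mu-\sqrt\lambda$ for the second. In the second case we may assume this is positive, as otherwise the event is empty. With $s=\sqrt{y/\mu}$, either event implies $s^X\ge s^y$. For $X\sim\Bin(m,p)$ we have $\mathbb E[s^X]=(1+p(s-1))^m\le e^{\mu(s-1)}$. By Markov's inequality and $\ln s\ge1-1/s$, the probability is at most
\[
\exp\big(\mu(s-1)-y(1-1/s)\big)=\exp\big(-(\sqrt y-\sqrt\mu)^2\big)=e^{-\lambda}.\qedhere
\]
\end{proof}

\end{document}
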